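\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\BR{\mathbb R}
\def\cK{\mathcal K}
\def\rd{\mathrm d}
\def\e{\mathrm e}
\def\ri{\mathrm i}
\def\rRe{\operatorname{Re}}
\def\rIm{\operatorname{Im}}
\def\supp{\operatorname{supp}}
\def\Om{\Omega}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ve{\varepsilon}
\def\ze{\zeta}
\def\te{\theta}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\vp{\varphi}
\def\om{\omega}
\def\f{\frac}
\def\pa{\partial}
\def\wh{\widehat}
\def\jb#1{\langle#1\rangle}

\title{\bf An Inverse Source Problem for Semilinear Diffusion\\ Equations with One Remote Observation Point}
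\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For linear diffusion equations with time-independent coefficients, the intensity of a nonnegative source is determined by the solution at one point outside the source. The proof rests on a convolution structure which any nonlinearity destroys. We establish this uniqueness for semilinear equations of order $0<\al\le1$ in time, in up to three space dimensions. The reaction term may be any function of Gevrey order less than $2/\al$ in time and in the state, and the source profile obeys a nondegeneracy condition. No smallness or sign condition is imposed on the intensity. For the heat equation, a counterexample shows that the threshold $2$ is optimal.

\medskip\noindent{\bf Keywords } Inverse source problem, Semilinear diffusion equation, Caputo derivative, Single point observation, Gevrey class, Non-uniqueness

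\medskip\noindent{\bf AMS Subject Classifications } 35R30, 35K58, 35R11, 35B65
\end{abstract}

\section{Introduction and main results}\label{sec-intro}

Let $d\in\{1,2,3\}$, $T>0$ and $0<\al\le1$, and let $\Om$ be either $\BR^d$ or a smooth bounded domain in $\BR^d$. We are concerned with the semilinear problem
\begin{equation}\label{eq-main}
\begin{cases}
\pa_t^\al u-\Delta u=f(x,t,u)+\rho(t)\,g(x) & \mbox{in }\Om\times(0,T],\\
u=0 & \mbox{in }\Om\times\{0\},\\
u=0 & \mbox{on }\pa\Om\times(0,T].
\end{cases}
\end{equation}
Here $\pa_t^\al$ is the Caputo derivative if $\al<1$ and the usual derivative if $\al=1$. By a solution we mean a mild solution in $C([0,T];L^\infty(\Om))$, as defined in Section \ref{sec-pre}. The profile $g\in L^\infty(\Om)$ has compact support in $\Om$, and $g\ge0$, $g\not\equiv0$.

The reaction term $f:\Om\times\BR^2\to\BR$ is measurable in $x$ and smooth in $(t,u)$, and $f(x,t,0)=0$. We say that $f$ is of \emph{Gevrey order} $\si\ge1$ if for every $M>0$ there is $C>0$ such that
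\[
|\pa_t^m\pa_u^nf(x,t,u)|\le C^{m+n+1}(m!\,n!)^\si\quad(x\in\Om,\ |t|,|u|\le M,\ m,n\ge0).
\]
The case $\si=1$ contains the Fisher and Allen--Cahn nonlinearities, and more generally all real-analytic functions of $u$ vanishing at $0$, multiplied by bounded coefficients in $x$.

In applications, $\rho$ is the release rate of heat or of a reacting pollutant. The source is usually inaccessible, and the sensor has to be placed away from it. This leads to the following question.

\begin{prob}\label{prob}
Let $f$ and $g$ be known and $x_0\in\Om\setminus\supp g$. Does $u(x_0,t)\ (0\le t\le T)$ determine $\rho$ in $(0,T)$?
\end{prob}

The existing results fall into two groups. In the first, the sensor touches the source: either $g(x_0)\ne0$, or one observes a weighted mean which does not annihilate $g$. The problem then reduces to a Volterra equation of the second kind, which is stable under perturbations. See Prilepko, Orlovsky and Vasin \cite{POV00} and Sakamoto and Yamamoto \cite{SY11}, and further Fujishiro and Kian \cite{FK16} for time-dependent coefficients and \cite{N26} for a recent nonlinear result.

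In the second group the sensor is remote. For the heat equation this setting was studied by Cannon and Esteva \cite{CE86} and by Saitoh, Tuan and Yamamoto \cite{STY02}. For $\al<1$, Liu, Rundell and Yamamoto \cite{LRY16} proved uniqueness by combining a strong maximum principle with the Titchmarsh convolution theorem \cite{T26}. Liu and Zhang \cite{LZ17} obtained conditional stability when the number of sign changes of $\rho$ is bounded. We refer to \cite{LLY19} for a survey, and to \cite{BL26,S26} for coupled systems and space-fractional equations. All the works in this group treat linear equations with time-independent coefficients, for which the data are a convolution of $\rho$ with a fixed kernel. This kernel is flat at $t=0$, so that its inversion loses infinitely many derivatives and Gronwall's inequality cannot absorb a perturbation. To our knowledge, Problem \ref{prob} has remained open for nonlinear $f$ when $d\ge2$.

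To state our answer, we set
\[
\ell:=\operatorname{dist}(x_0,\supp g)>0,\qquad I(k):=\int_\Om\e^{-k|y-x_0|}g(y)\,\rd y,
\]
and make two assumptions which do not involve $f$ or $\rho$.
\begin{itemize}
\item[(G1)] Every segment from $x_0$ to a nearest point of $\supp g$ lies in $\Om$.
\item[(G2)] There is $c>0$ such that $|I(k)|\ge c\,I(\rRe k)$ whenever $|\arg k|\le\al\pi/4$ and $|k|$ is large.
\end{itemize}

\begin{thm}\label{thm-unique}
Assume {\rm(G1)} and {\rm(G2)}, and let $f$ be of Gevrey order $\si<2/\al$. Let $\rho_1,\rho_2$ be of bounded variation on $[0,T]$, and let $u_1,u_2$ be corresponding solutions to \eqref{eq-main}. If $u_1(x_0,t)=u_2(x_0,t)$ for $0\le t\le T$, then $\rho_1=\rho_2$ a.e.\ in $(0,T)$.
\end{thm}

Condition (G2) can be read off from the mass of the source near its front,
\[
M_g(r):=\int_{|y-x_0|\le\ell+r}g(y)\,\rd y\quad(r>0).
\]

\begin{coro}\label{coro}
Let $\Om$ be convex, and suppose that $M_g$ is regularly varying at $0$, that is, for some $\ga\ge0$ we have $M_g(sr)/M_g(r)\to s^\ga$ as $r\downarrow0$ for all $s>0$. Then the conclusion of Theorem $\ref{thm-unique}$ holds for every $f$ of Gevrey order $\si<2/\al$, and in particular for every real-analytic $f=f(u)$ with $f(0)=0$.
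\end{coro}

\begin{rem}
(a) The solutions may be large, and $\rho_1-\rho_2$ may change sign infinitely often. The intensity is recovered on the whole observation interval. The theorem is of interest also for linear equations with a time-dependent potential, $f=q(x,t)u$.

(b) For the characteristic function of a ball one has $M_g(r)\sim c\,r^{(d+1)/2}$. More generally, for bounded semialgebraic $g$ one has $M_g(r)\sim c\,r^\ga|\log r|^n$ by \cite{CLR00}. Thus Corollary \ref{coro} covers all piecewise polynomial profiles on polyhedral meshes, at every position of the sensor outside the support.

(c) Condition (G2) may fail if $g$ vanishes to infinite order at the points nearest to $x_0$. It is not needed in the linear autonomous theory, and we do not know whether it can be dropped here.
\end{rem}

It is natural to ask whether the regularity of $f$ matters at all, since the maximum principle gives a strictly positive kernel for every bounded potential. The next result shows that it does.

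\begin{thm}\label{thm-counter}
Let $\al=1$, $d\in\{2,3\}$ and $\Om=\BR^d$. Let $g$ be the characteristic function of the unit ball and $x_0=(4,0,\ldots,0)$. For every $\si>2$ and $T>0$, there exist a real potential $q\in C_0^\infty(\BR^d\times\BR)$ and $\rho\in C^\infty[0,T]$, $\rho\not\equiv0$, such that $f=q(x,t)u$ is of Gevrey order $\si$ and the solution to \eqref{eq-main} satisfies
\[
u(x_0,t)=0\quad(0\le t\le T).
\]
\end{thm}

Hence $2$ is the exact threshold for the heat equation. We do not decide the case $\si=2$, nor the optimality of $2/\al$ when $\al<1$.

Let us explain why Theorem \ref{thm-unique} is a borderline statement, taking $\al=1$. Over a distance $r$, the time frequency $\xi$ is damped by $\exp(-r\sqrt{|\xi|/2})$; see Davron and Lissy \cite{DL25} for a sharp linear result in one dimension. The difference $u_1-u_2$ solves a linear equation whose potential oscillates in time and therefore creates high frequencies on the way to the sensor. These must not be stronger than the high frequencies arriving directly from the source. On a shortest path there is no room to spare, so the solution of the nonlinear equation has to be damped at exactly the linear rate. We prove this in Lemma \ref{lem-reg}. The main point is that the weight which expresses this rate is submultiplicative, because $g\ge0$ makes its reciprocal log-convex.

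Several of our tools are classical. Lemma \ref{lem-agmon} is an estimate of Agmon type \cite{A82}. Superposition in spaces with subexponential Fourier weights is treated in \cite{BRS03,RRS15} through bounds on $\e^{\ri\tau v}-1$, and the doubling argument by which we obtain such bounds is familiar from differential subalgebras \cite{KS94}. The last step of the uniqueness proof is a quantitative form of the Titchmarsh argument used in \cite{LRY16}. In Theorem \ref{thm-counter} we absorb a flat error into the potential, as in the constructions of Pli\'s and Cohen (see \cite[\S13.6]{H83}).

Section \ref{sec-pre} introduces the weight and contains the linear estimates. Theorem \ref{thm-unique} and Corollary \ref{coro} are proved in Section \ref{sec-unique}, and Theorem \ref{thm-counter} in Section \ref{sec-counter}.

\section{Preliminaries}\label{sec-pre}

We write $\|\cdot\|$ for the norm of $L^\infty(\Om)$ and for the operator norm on it, and we put
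\[
\be:=\al/2,\qquad\te:=2^\be-1\in(0,1),\qquad\jb z:=1+|z|.
\]
The letters $C,c$ denote positive constants which may vary. Let $A=-\Delta$, with the Dirichlet condition if $\Om$ is bounded.

For $\ka:=\rRe k>0$, the decaying fundamental solution $G_k(x)$ of $k^2-\Delta$ equals
\[
\f{\e^{-k|x|}}{2k}\ \ (d=1),\qquad
\f1{2\pi}\int_{|x|}^\infty\f{\e^{-kr}\,\rd r}{\sqrt{r^2-|x|^2}}\ \ (d=2),\qquad
\f{\e^{-k|x|}}{4\pi|x|}\ \ (d=3).
\]
In each case it is the Laplace transform in $k$ of a positive measure on $[|x|,\infty)$. In particular $|G_k|\le G_\ka$. For $\ka\ge1$ and $|\arg k|\le\pi/4$, these formulas and the standard bounds for the Bessel functions $K_0,K_1$ give
\begin{gather}
G_\ka\le\e^{-(\ka-1)|x|}G_1,\qquad G_\ka*G_\ka=-\f{\pa_\ka G_\ka}{2\ka}\le C\,\f{1+|x|}\ka\,G_\ka,\label{eq-G1}\\
\int_{\BR^d}(|G_k|+|\nabla G_k|)\,\e^{(\ka-1)|x|}\,\rd x\le C\ka,\label{eq-G2}\\
G_k(x)=c_d\,k^{(d-3)/2}|x|^{(1-d)/2}\e^{-k|x|}\left(1+O(|k|^{-1})\right)\quad(|x|\ge\ell).\label{eq-G3}
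\end{gather}

\begin{lem}\label{lem-agmon}
Let $k\ne0$, $|\arg k|\le3\pi/8$ and $\ka=\rRe k$. Let $\psi:\BR^d\to\BR$ be bounded with Lipschitz constant $\ga<1$. If $|h|\le\e^{-\ka\psi}$ in $\Om$, then
\[
|(k^2+A)^{-1}h|\le C\ka^{-2}\e^{-\ka\psi}\quad\mbox{in }\Om,
\]
where $C$ depends only on $\ga$ and $d$.
\end{lem}

\begin{proof}
By scaling, $\int G_\ka(y)\e^{\ga\ka|y|}\rd y=C\ka^{-2}$. Hence $G_\ka*|h|\le C\ka^{-2}\e^{-\ka\psi}$, which settles the case $\Om=\BR^d$.

Let $\Om$ be bounded and $v=(k^2+A)^{-1}h$. Fix $x\in\Om$ and $\ga'\in(\ga,1)$, and set $\chi(y)=-\ga'|y-x|$ and $V=\e^{\ka\chi}v$. Testing the equation with $\e^{\ka\chi}\overline V$ gives
\[
\|\nabla V\|_{L^2}^2+(k^2-\ga'^2\ka^2)\|V\|_{L^2}^2+2\ri\ka J=\int_\Om\e^{\ka\chi}h\overline V,\qquad J:=\rIm\int_\Om\overline V\,\nabla\chi\cdot\nabla V.
\]
Multiply by $\overline k/\ka$ and take real parts. Since $2|J\rIm k|\le\|\nabla V\|_{L^2}^2+(\rIm k)^2\|V\|_{L^2}^2$, we obtain
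\[
(1-\ga'^2)\ka^2\|V\|_{L^2}\le C\|\e^{\ka\chi}h\|_{L^2}\le C\ka^{-d/2}\e^{-\ka\psi(x)}.
\]
Now $(\ka^2+A)v=h+(\ka^2-k^2)v$, so the maximum principle yields $|v|\le G_\ka*(|h|+C\ka^2|v|)$. For $d\le3$ we have $\|G_\ka\e^{\ga'\ka|\cdot|}\|_{L^2}=C\ka^{d/2-2}$. The Cauchy--Schwarz inequality therefore gives
\[
|v(x)|\le C\ka^{-2}\e^{-\ka\psi(x)}+C\ka^{d/2}\|V\|_{L^2}\le C\ka^{-2}\e^{-\ka\psi(x)}.\qedhere
\]
\end{proof}

Set $R(z):=(z^\al+1+A)^{-1}$ for $|\arg z|\le3\pi/4$. Lemma \ref{lem-agmon} with $\psi=0$ and the resolvent identity show that
\[
\|R(z)\|\le C\jb z^{-\al},\qquad\|R(z)-R(0)\|\le C|z|^\al.
\]
Let $S(t)=\f1{2\pi\ri}\int\e^{zt}R(z)\,\rd z$ for $t>0$, the integral being taken upwards along the rays $\arg z=\pm3\pi/4$, and let $S(t)=0$ for $t\le0$. The Laplace transform of $S$ is $R$. Subtracting $R(0)$ from the integrand does not change $S(t)$, and so
\[
\|S^{(j)}(t)\|\le C\,t^{-1-j}\min\{t^\al,t^{-\al}\}\quad(t>0,\ j=0,1).
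\]
With the notation $\de_hv(t):=v(t+h)-v(t)$, it follows that
\begin{equation}\label{eq-S}
\int_\BR\|S(t)\|\,\rd t<\infty,\qquad\int_\BR\|\de_hS(t)\|\,\rd t\le Ch^\be\quad(0<h\le1).
\end{equation}

A \emph{solution} to \eqref{eq-main} is a real-valued $u\in C([0,T];L^\infty(\Om))$ such that
\[
u(t)=\int_0^tS(t-s)\{\rho(s)g+f(\,\cdot\,,s,u(s))+u(s)\}\,\rd s\quad(0\le t\le T).
\]
This is Duhamel's formula after $u$ has been added to both sides of the equation. By interior regularity the range of $R(z)$ consists of continuous functions, and thus $u(x_0,t)$ is well defined.

Next we construct the weight. Let $D(x):=\operatorname{dist}(x,\supp g)$. The continuous function $D(x)-(\ell-|x-x_0|)_+$ is nonnegative and tends to infinity with $|x|$. It vanishes only on $\supp g$ and on the segments in (G1). Choose an open neighborhood $\mathcal O\subset\subset\Om$ of its zero set. For sufficiently small $\ve>0$, the function
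\[
\vp(x):=\big(\ell+\ve-(1-\ve)|x-x_0|\big)_+
\]
satisfies
\begin{equation}\label{eq-phi}
0\le\vp\le\vp(x_0)=\ell+\ve,\qquad D\ge\vp+\ve\quad\mbox{outside }\mathcal O.
\end{equation}
For $x\in\Om$, $\ka\ge1$ and $\rRe z\ge0$, we define
\[
P(x,\ka):=(G_\ka*g)(x)+\ka^{-2}\e^{-\ka\vp(x)},\qquad
\om(x,z):=\f{P(x,1)}{P(x,1+\rRe z^\be)}.
\]
We also need the truncated powers
\[
W(x,\xi)=W_{s,N}(x,\xi):=\min\{\om(x,\ri\xi)^s,N\}\quad(\xi\in\BR,\ 0\le s\le1,\ 1\le N\le\infty).
\]
Note that $W^\te$ belongs to the same family. The variable $x$ will often be suppressed.

\begin{lem}\label{lem-weight}
Uniformly in $x\in\Om$, the following statements hold.

{\rm(a)} $\max\{1,c\jb z^\al\}\le\om(z)\le\exp(C\jb z^\be)$ for $\rRe z\ge0$.

{\rm(b)} For $\la\ge0$ and $\xi,\eta\in\BR$,
\[
\om(\la+\ri(\xi+\eta))\le\om(\ri\xi)\,\om(\la+\ri\eta)\,\om\big(\ri\min\{|\xi|,|\eta|\}\big)^{\te-1}.
\]

{\rm(c)} $W(\xi+\eta)\le W(\xi)W(\eta)^\te$ whenever $|\eta|\le|\xi|$.
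\end{lem}

\begin{proof}
Since $g\ge0$, the function $P(x,\,\cdot\,)$ is the Laplace transform of a positive measure, so it is decreasing and log-convex. Therefore
\[
\Psi(r):=\log\f{P(x,1)}{P(x,1+r)}\quad(r\ge0)
\]
is concave and increasing, with $\Psi(0)=0$. Assertion (a) follows from
\begin{equation}\label{eq-P}
\ka^{-2}\e^{-\ka(\ell+\ve)}\le P(x,\ka)\le(\|g\|+1)\ka^{-2}.
\end{equation}

Put $r_\la(\eta):=\rRe(\la+\ri\eta)^\be$, so that $r_0(\eta)=\cos(\be\pi/2)|\eta|^\be$. The function $r_\la$ is even, and $r_\la\ge r_0$. For $\eta>0$ and $z=\la+\ri\eta$,
\[
0\le r_\la'(\eta)=\be|z|^{\be-1}\sin((1-\be)\arg z)\le r_0'(\eta).
\]
Hence $r_\la(\xi+\eta)\le r_\la(\eta)+r_0(|\xi|+|\eta|)-r_0(\eta)$. The increments of a concave function decrease as the base point moves to the right. With $\Lambda:=\Psi\circ r_0$ we thus find
\[
\Psi(r_\la(\xi+\eta))-\Psi(r_\la(\eta))\le\Lambda(|\xi|+|\eta|)-\Lambda(|\eta|).
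\]
The function $\Lambda$ is concave on $[0,\infty)$ and satisfies $\Lambda(2y)\le2^\be\Lambda(y)$. Consequently
\[
\Lambda(y_1+y_2)-\Lambda(y_1)\le\Lambda(2y_2)-\Lambda(y_2)\le\te\Lambda(y_2)\quad(y_1\ge y_2\ge0).
\]
The last two displays give (b). The second one applies equally with $\min\{s\Psi,\log N\}$ in place of $\Psi$, which gives (c).
\end{proof}

\begin{lem}\label{lem-res}
For $\rRe z\ge0$ and $h\in L^\infty(\Om)$, we have
\begin{equation}\label{eq-res}
\|\om(z)R(z)h\|\le C\jb z^{-\be}\|\om(z)h\|,\qquad\|\om(z)R(z)g\|\le C.
\end{equation}
Moreover, there is $\la_0>0$ such that $K(z):=(R(z)g)(x_0)$ satisfies
\begin{equation}\label{eq-lower}
\om(x_0,z)\,|K(z)|\ge c\quad(\rRe z\ge\la_0).
\end{equation}
\end{lem}

\begin{proof}
Let $k=(1+z^\al)^{1/2}$. Then $|\arg k|\le\al\pi/4$, $\ka=\rRe k\ge1$ and $|k-z^\be|\le1$. By concavity and \eqref{eq-P}, we have $\Psi(r+2)-\Psi(r)\le\Psi(2)\le C$. Hence $1/\om(x,z)$ is comparable to $P(x,\ka)$, uniformly in $x$ and $z$. Also $\ka$ is comparable to $\jb z^\be$.

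Suppose first that $h=g$ or $|h|\le G_\ka*g$, and extend $h$ by zero. By \eqref{eq-G1}, $|h|\le C\e^{-(\ka-1)D}$. By \eqref{eq-G2}, the function $v:=G_k*h$ then satisfies $|v|+|\nabla v|\le C\ka\,\e^{-(\ka-1)D}$. Take $\ze\in C_0^\infty(\Om)$ with $\ze=1$ in $\mathcal O$. We have
\[
R(z)h=\ze v+R(z)\{(1-\ze)h+2\nabla\ze\cdot\nabla v+v\Delta\ze\}.
\]
The expression in braces vanishes in $\mathcal O$. By \eqref{eq-phi}, it is bounded by $C\ka\,\e^{-\ka\ve}\e^{-\ka\vp}\le C\ka^{-2}\e^{-\ka\vp}$. Lemma \ref{lem-agmon} now shows that
\begin{equation}\label{eq-param}
|R(z)h-\ze\,G_k*h|\le C\ka^{-4}\e^{-\ka\vp}.
\end{equation}
For $h=g$ this is enough for the second bound in \eqref{eq-res}. If $|h|\le G_\ka*g$, then \eqref{eq-G1} gives $|\ze\,G_k*h|\le C\ka^{-1}G_\ka*g$, because $\ze$ and $g$ have bounded supports.

Any $h$ with $|h|\le P(\,\cdot\,,\ka)$ is a sum of one function bounded by $G_\ka*g$ and one bounded by $\ka^{-2}\e^{-\ka\vp}$. Applying Lemma \ref{lem-agmon} to the latter, we conclude that $|R(z)h|\le C\ka^{-1}P(\,\cdot\,,\ka)$. This is the first bound in \eqref{eq-res}.

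Finally, for every $\de>0$ we have $I(\ka)\ge M_g(\de)\e^{-\ka(\ell+\de)}$ with $M_g(\de)>0$. Hence the probability measures $\e^{-\ka|y-x_0|}g(y)\,\rd y/I(\ka)$ concentrate on the sphere $|y-x_0|=\ell$ as $\ka\to\infty$. By \eqref{eq-G3},
\[
(G_k*g)(x_0)=c_d\,k^{(d-3)/2}\ell^{(1-d)/2}\big(I(k)+o(I(\ka))\big).
\]
We use this for both $k$ and $\ka$. Then (G2) gives $|(G_k*g)(x_0)|\ge c\,(G_\ka*g)(x_0)$ for large $\ka$. In addition, $\e^{-\ka\vp(x_0)}=\e^{-\ka(\ell+\ve)}=o((G_\ka*g)(x_0))$. Together with \eqref{eq-param} and $\ze(x_0)=1$, this proves \eqref{eq-lower}.
\end{proof}

\section{Proof of Theorem \ref{thm-unique} and Corollary \ref{coro}}\label{sec-unique}

We may assume that $1<\si<2/\al$. Choose $M\ge\max_{j,t}\|u_j(t)\|$ and a compactly supported function $\chi(t,u)$ of Gevrey order $\si$ which equals $1$ on $[0,T]\times[-M,M]$. Set
\[
F(x,t,u):=\chi(t,u)\,(f(x,t,u)+u),
\]
and abbreviate $F(x,t,v(x,t))$ to $F(v)$. Extend $\rho_j$ by zero to $\BR$. Since $F$ is globally Lipschitz in $u$, the equation
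\begin{equation}\label{eq-ext}
u=S*(\rho_jg+F(u))\quad\mbox{on }\BR,\qquad u=0\quad\mbox{for }t\le0,
\end{equation}
has a unique solution in $C(\BR;L^\infty(\Om))$. It coincides with $u_j$ on $[0,T]$, and we denote it again by $u_j$.

For a function $v$ of time with values in $L^\infty(\Om)$, we put
\[
\wh v(z):=\f1{2\pi}\int_\BR\e^{-zt}v(t)\,\rd t,\qquad
\|v\|_{p,W}:=\left(\int_\BR\|W(\xi)\,\wh v(\ri\xi)\|^p\,\rd\xi\right)^{1/p}\quad(1\le p\le2).
\]
We write $\|v\|_{p,\om^s}$ when $N=\infty$, and $\|v\|_{p,1}$ when $W=1$. Lemma \ref{lem-weight}(c) and Young's inequality imply
\begin{equation}\label{eq-tame}
\|v_1v_2\|_{p,W}\le\|v_1\|_{p,W}\|v_2\|_{1,W^\te}+\|v_1\|_{1,W^\te}\|v_2\|_{p,W}.
\end{equation}
They also imply $\|v_1v_2\|_{p,W}\le\|v_1\|_{1,W}\|v_2\|_{p,W}$.

For $B>0$, let $\cK_B$ be the convex set of real-valued $v\in C(\BR;L^\infty(\Om))$ such that, for $0<h\le1$,
\[
\int\|v\|\,\rd t\le B,\quad\sup_t\|\de_hv\|\le Bh^\be,\quad\int\|\de_hv\|\,\rd t\le Bh,\quad\int\|\de_h^2v\|\,\rd t\le Bh^{1+\be}.
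\]

\begin{lem}\label{lem-base}
We have $u_1,u_2\in\cK_B$ for some $B$, and $\|\wh{u_j}(\ri\xi)\|\le C\jb\xi^{-1-\al}$.
\end{lem}

\begin{proof}
Let $u=u_j$ and $Z=\rho_jg+F(u)$. The function $Z$ is bounded and compactly supported in time. On a fixed bounded interval we have
\[
\|\de_hZ\|\le C(|\de_h\rho_j|+h+\|\de_hu\|),
\]
and $\de_hZ=0$ outside it. Moreover $\int|\de_h\rho_j|\,\rd t\le Ch$.

Choose $\la$ so large that $C\int\e^{-\la t}\|S\|\,\rd t\le1/2$. From $\de_hu=S*\de_hZ$ we get $\int\e^{-\la t}\|\de_hu\|\,\rd t\le Ch$, and hence $\int\|\de_hZ\|\,\rd t\le Ch$. The four bounds defining $\cK_B$ now follow from \eqref{eq-S} and the identities
\[
u=S*Z,\qquad\de_hu=(\de_hS)*Z=S*\de_hZ,\qquad\de_h^2u=(\de_hS)*(\de_hZ).
\]
Taking $h=1/|\xi|$ for $|\xi|\ge1$, we also see that $\|\wh Z(\ri\xi)\|\le C\jb\xi^{-1}$. It remains to use $\wh u=R\wh Z$.
\end{proof}

The next lemma controls the nonlinearity linearly in the strong norm. It is here that the restriction $\si<2/\al=1/\be$ enters.

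\begin{lem}\label{lem-comp}
Let $H=F$ or $H=\pa_uF$. There is a nondecreasing function $\Phi:[0,\infty)\to[0,\infty)$, independent of $p$, $s$ and $N$, such that
\[
\|H(v)-H(0)\|_{p,W}\le\Phi(\|v\|_{1,W^\te})\,\|v\|_{p,W}
\]
for every $v\in\cK_B$ for which the two norms on the right are finite.
\end{lem}

\begin{proof}
Put $E_\tau:=\e^{\ri\tau v}-1$ for $\tau\in\BR$, and
\[
a:=\|v\|_{1,W^\te},\qquad b(\tau):=1+\|E_\tau\|_{1,W^\te},\qquad b_0(\tau):=1+\|E_\tau\|_{1,1}.
\]
By Taylor's formula,
\[
\|\de_h^2E_\tau(t)\|\le|\tau|\,\|\de_h^2v(t)\|+\tau^2\big(\|\de_hv(t)\|^2+\|\de_hv(t+h)\|^2\big).
\]
Thus $\int\|\de_h^2E_\tau\|\,\rd t\le C\jb\tau^2h^{1+\be}$, while $\int\|E_\tau\|\,\rd t\le B|\tau|$. It follows that $\|\wh{E_\tau}(\ri\xi)\|\le C\jb\tau^2\jb\xi^{-1-\be}$, and so $b_0(\tau)\le C\jb\tau^2$.

By \eqref{eq-tame} and induction, $\|v^n\|_{p,W}\le n\,a^{n-1}\|v\|_{p,W}$. The exponential series therefore gives
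\begin{equation}\label{eq-small}
b(\tau)\le\e^a,\qquad\|E_\tau\|_{p,W}\le\e^a\|v\|_{p,W}\quad(|\tau|\le1).
\end{equation}

For larger $\tau$ we use $E_{2\tau}=2E_\tau+E_\tau^2$. Apply \eqref{eq-tame} with $p=1$ and the weight $W^\te$, and then H\"older's inequality, to obtain
\[
b(2\tau)\le2b(\tau)\big(1+\|E_\tau\|_{1,W^{\te^2}}\big)\le2\,b(\tau)^{1+\te}\,b_0(\tau)^{1-\te}.
\]
Since $1+\te=2^\be$, this means $\log b(2\tau)\le2^\be\log b(\tau)+C\log(2+|\tau|)$. We iterate, starting from \eqref{eq-small}. As $\sum_j(j+1)2^{-j\be}<\infty$, we arrive at
\[
\log b(\tau)\le C(1+a)\jb\tau^\be.
\]
Again by \eqref{eq-tame}, we have $\|E_{2\tau}\|_{p,W}\le2b(\tau)\|E_\tau\|_{p,W}$. A second iteration yields
\[
\|E_\tau\|_{p,W}\le\exp\big(C(1+a)\jb\tau^\be\big)\|v\|_{p,W}\quad(\tau\in\BR).
\]

The function $H$ is compactly supported and of Gevrey order $\si$ in $(t,u)$, uniformly in $x$. By Fourier inversion in these two variables,
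\[
H(v)-H(0)=\iint\widetilde H(x,\nu,\tau)\,\e^{\ri\nu t}E_\tau\,\rd\nu\,\rd\tau,\qquad
\|\widetilde H(\,\cdot\,,\nu,\tau)\|\le C\e^{-c|\nu|^{1/\si}-c|\tau|^{1/\si}}.
\]
By Lemma \ref{lem-weight}, multiplication by $\e^{\ri\nu t}$ increases $\|\cdot\|_{p,W}$ at most by the factor $\exp(C\jb\nu^\be)$. Since $\be<1/\si$, the integral of the norms converges for every value of $a$, and the lemma follows.
\end{proof}

We can now show that the solutions are damped at the linear rate.

\begin{lem}\label{lem-reg}
For $j=1,2$, we have $\|u_j\|_{1,\om^s}<\infty$ for $0\le s<1$ and $\|u_j\|_{p,\om}<\infty$ for $1<p\le2$.
\end{lem}

\begin{proof}
The estimate $\|\om^sR(\ri\xi)h\|\le C\jb\xi^{-\be}\|\om^sh\|$, where $\om=\om(\ri\xi)$, holds for $s=0$, and for $s=1$ by \eqref{eq-res}. The three lines theorem, applied to the operators $\om^sR(\ri\xi)\om^{-s}$ with complex $s$, extends it to $0\le s\le1$. A function bounded by $1/W=\max\{\om^{-s},1/N\}$ splits into two parts bounded by $\om^{-s}$ and $1/N$ respectively. Therefore
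\[
\|WR(\ri\xi)h\|\le C\jb\xi^{-\be}\|Wh\|,
\]
with $C$ independent of $s$ and $N$. Furthermore,
\[
\|WR(\ri\xi)g\|\le\|\om R(\ri\xi)g\|^s\|R(\ri\xi)g\|^{1-s}\le C\jb\xi^{-\al(1-s)}.
\]

Let $u=u_j$, $N<\infty$ and $\Xi\ge1$. By Lemma \ref{lem-base}, $\|u\|_{p,W}$ is finite. For $|\xi|\le\Xi$ we bound $W$ by Lemma \ref{lem-weight}(a). For $|\xi|>\Xi$ we use \eqref{eq-ext}, the bound $|\wh{\rho_j}(\ri\xi)|\le C\jb\xi^{-1}$ and Lemma \ref{lem-comp}, noting that $F(0)=0$. The result is
\begin{equation}\label{eq-boot}
\|u\|_{p,W}\le\e^{Cs\jb\Xi^\be}\|u\|_{p,1}+C\big\|\jb\xi^{-1-\al(1-s)}\big\|_{L^p(\BR)}+C\,\Xi^{-\be}\,\Phi(\|u\|_{1,W^\te})\,\|u\|_{p,W}.
\end{equation}

\medskip{\it Step} 1. We find $s_0>0$ with $\|u\|_{1,\om^{s_0}}<\infty$. For $p=1$ and $s\le1/2$, the middle term of \eqref{eq-boot} is at most a constant $C_1$. Set $C_2:=2\|u\|_{1,1}+C_1+2$. First choose $\Xi$ so that $C\,\Xi^{-\be}\Phi(C_2)C_2\le1$. Then choose $s_0\in(0,1/2]$ so that $\e^{Cs_0\jb\Xi^\be}\le2$.

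The quantity $n(N):=\|u\|_{1,W_{s_0,N}}$ is continuous in $N\in[1,\infty)$, and $n(1)<C_2$. Since $W^\te\le W$, inequality \eqref{eq-boot} shows that $n(N)\le C_2$ implies $n(N)\le C_2-1$. Hence $n(N)<C_2$ for all $N$, and we let $N\to\infty$.

\medskip{\it Step} 2. Suppose that $\|u\|_{1,\om^{\te s}}<\infty$, and that either $s<1$ or $p>1$. Then the middle term of \eqref{eq-boot} is finite, and the argument of $\Phi$ is bounded independently of $N$. For large $\Xi$ the last term can be absorbed into the left-hand side. Letting $N\to\infty$, we get $\|u\|_{p,\om^s}<\infty$.

Starting from Step 1, finitely many applications with $p=1$ reach any $s<1$. One more application, with $s=1$ and $p>1$, completes the proof.
\end{proof}

\begin{proof}[Completion of the proof of Theorem $\ref{thm-unique}$]
Set $w:=u_1-u_2$, $\rho:=\rho_1-\rho_2$ and
\[
q:=\int_0^1(\pa_uF)(u_2+rw)\,\rd r.
\]
Then $qw=F(u_1)-F(u_2)$, and \eqref{eq-ext} gives
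\begin{equation}\label{eq-w}
\wh w(z)=\wh\rho(z)R(z)g+R(z)\,\wh{qw}(z)\quad(\rRe z\ge0).
\end{equation}
Put $\ve_0:=\al(1-\te)$, and fix $p\in(1,2]$ whose conjugate exponent satisfies $p'\ve_0>1$. The function $(\pa_uF)(0)$ is compactly supported and of Gevrey order $\si$ in $t$, so that its norm $\|\cdot\|_{p,\om}$ is finite. By Lemmas \ref{lem-comp} and \ref{lem-reg}, both $\|q\|_{p,\om}$ and $\|qw\|_{p,\om}$ are finite.

For $\la\ge1$, a function $v$ as above and a scalar function $m$ on the line $\rRe z=\la$, we write
\[
\|v\|_{(\la)}:=\left(\int_\BR\|\om(\la+\ri\xi)\,\wh v(\la+\ri\xi)\|^p\,\rd\xi\right)^{1/p},\qquad
|m|_\la:=\|m(\la+\ri\,\cdot\,)\|_{L^p(\BR)}.
\]
Constants below are independent of $\la$. Since $|\wh\rho(z)|\le C\jb z^{-1}$, we have $|\wh\rho|_\la\le C$.

\medskip{\it Step} 1. We estimate the term $qw$. It has compact support in time, so $\e^{-\la t}qw=\chi_\la(t)\,qw$ for a compactly supported $\chi_\la$ of Gevrey order $\si$. As $\|\chi_\la\|_{1,\om}<\infty$ and $\om(\la+\ri\xi)\le\om(\la)\om(\ri\xi)$, the norm $\|qw\|_{(\la)}$ is finite.

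By Lemma \ref{lem-weight}(a) and (b),
\[
\om(\la+\ri(\xi+\eta))\le C\,\om(\ri\xi)\,\om(\la+\ri\eta)\big(\jb\xi^{-\ve_0}+\jb\eta^{-\ve_0}\big).
\]
The function $\wh{qw}(\la+\ri\,\cdot\,)$ is the convolution of $\wh q(\ri\,\cdot\,)$ and $\wh w(\la+\ri\,\cdot\,)$, and $\jb\xi^{-\ve_0}\in L^{p'}(\BR)$. The inequalities of Young and H\"older therefore give
\[
\|qw\|_{(\la)}\le C\|q\|_{p,\om}\|w\|_{(\la)}.
\]
On the other hand, \eqref{eq-w} and \eqref{eq-res} give
\[
\|w\|_{(\la)}\le C|\wh\rho|_\la+C\la^{-\be}\|qw\|_{(\la)}.
\]
Hence $\|qw\|_{(\la)}\le C|\wh\rho|_\la$ for all large $\la$.

\medskip{\it Step} 2. By \eqref{eq-lower}, the function $\mu(z):=\wh w(x_0,z)/K(z)$ is holomorphic for $\rRe z>\la_0$. Evaluate \eqref{eq-w} at $x_0$, which is legitimate because $\om(z)$ and all the terms are continuous in $x$. From \eqref{eq-res}, \eqref{eq-lower} and Step 1 we obtain
\[
|\mu-\wh\rho|_\la\le C\la^{-\be}\|qw\|_{(\la)}\le C\la^{-\be}|\wh\rho|_\la.
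\]
After enlarging $\la_0$, it follows that
\begin{equation}\label{eq-equiv}
\tfrac12|\wh\rho|_\la\le|\mu|_\la\le\tfrac32|\wh\rho|_\la\le C\quad(\la\ge\la_0).
\end{equation}
In particular, by the mean value property, $\mu$ is bounded on the line $\rRe z=\la_1:=\la_0+1$.

\medskip{\it Step} 3. Only now do we use the data. Since $w(x_0,\,\cdot\,)$ is integrable and vanishes for $t\le T$, the function $\e^{Tz}\wh w(x_0,z)$ is bounded for $\rRe z\ge0$. By \eqref{eq-lower} and Lemma \ref{lem-weight}(a),
\[
|\e^{Tz}\mu(z)|\le C\exp(C\jb z^\be)\quad(\rRe z\ge\la_1).
\]
As $\be<1$, the Phragm\'en--Lindel\"of principle shows that $\e^{Tz}\mu(z)$ is bounded in this half-plane. It is therefore the Poisson integral of its boundary values, and so
\[
\e^{T\la}|\mu|_\la\le\e^{T\la_1}|\mu|_{\la_1}\quad(\la\ge\la_1).
\]
By \eqref{eq-equiv} and the Hausdorff--Young inequality,
\[
\|\e^{\la(T-t)}\rho\|_{L^{p'}(0,T)}\le C\e^{T\la}|\wh\rho|_\la\le C\quad(\la\ge\la_1).
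\]
Letting $\la\to\infty$, we conclude that $\rho=0$ a.e.\ in $(0,T)$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{coro}$]
Convexity gives (G1), so it suffices to check (G2). The function $M_g$ is positive, nondecreasing, bounded and regularly varying at $0$. Hence $M_g(2r)\le CM_g(r)$ for all $r>0$, and $M_g(sr)\le C(1+s)^nM_g(r)$ for some $n$ and all $r,s>0$. Write $k=|k|\e^{\ri\vartheta}$ with $|\vartheta|\le\pi/4$. Integration by parts and dominated convergence yield
\[
\f{\e^{k\ell}I(k)}{M_g(1/|k|)}=\e^{\ri\vartheta}\int_0^\infty\exp(-\e^{\ri\vartheta}s)\,\f{M_g(s/|k|)}{M_g(1/|k|)}\,\rd s\longrightarrow\Gamma(1+\ga)\,\e^{-\ri\ga\vartheta}
\]
as $|k|\to\infty$, uniformly in $\vartheta$. Applying this to $k$ and to $\rRe k$, and using $M_g(1/\rRe k)\le CM_g(1/|k|)$, we obtain (G2).
\end{proof}

\section{Proof of Theorem \ref{thm-counter}}\label{sec-counter}

We choose a rapidly oscillating intensity, whose direct signal is negligible near $x_0$. A potential inside the source converts it into a slowly varying signal which is odd in $x_2$ and hence invisible at $x_0$. A second potential near $x_0$ removes the remainder.

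Let $L:=\pa_t-\Delta$ and $L^{-1}h(t):=\int_0^t\e^{(t-s)\Delta}h(s)\,\rd s$. Fix $a>\max\{1,1/(\si-2)\}$, and put
\[
m:=\si a-1>a,\qquad X:=t^{-a},\qquad\eta(t):=\e^{-X}\sin(t^{-m}),\qquad\rho:=\eta'.
\]
All functions are extended by zero to $t\le0$. We work for $t\le t_0$, where $t_0\le\min\{1,T\}$ is decreased finitely many times.

Let $U:=B(x_0,1)$. We say that $v$ has \emph{order} $\mu\in\BR$ on a set $E\subset\BR^d$ if for every $\de>0$ there is $C>0$ such that
\[
|\pa_t^nv(x,t)|\le C^{n+1}n!^\si\,\e^{-(\mu-\de)X}\quad(x\in E,\ 0<t\le t_0,\ n\ge0).
\]
When $E=U$, we require the same of every $x$-derivative of $v$. Orders add under multiplication and are preserved by $\pa_t$. Positive orders on $\BR^d$ are preserved by $L^{-1}$. We shall use the elementary inequality
\begin{equation}\label{eq-elem}
(n+X)^{(\si-1)n}\le C_\de^n\,n!^{\si-1}\e^{\de X}\quad(\de>0).
\end{equation}

The function $\eta$ has order $1$. Indeed, since $a(\si-1)>a+1$, on the complex disc with center $t$ and radius $\de X^{1-\si}$ we have $|\eta|\le C\e^{-(1-C\de)X}$ for small $\de$. It remains to apply Cauchy's estimate and \eqref{eq-elem}.

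Choose $b\in C_0^\infty(B(0,1/2))$, odd in $x_2$, with $b\ge0$ for $x_2>0$ and $b\not\equiv0$. Let $v$ be the solution to
\[
v=L^{-1}(\rho g+b\eta v).
\]

\begin{lem}\label{lem-split}
If $b$ is sufficiently small, then $v=\psi+r$ in $U$. Here $\psi:=L^{-1}(b\eta^2)$ has order $2$ on $U$, the remainder $r$ has order $3$ on $U$, and $L\psi=Lr=0$ in $U$.
\end{lem}

\begin{proof}
The function $v^0:=L^{-1}(\rho g)$ has order $1$ on $\BR^d$. The norms
\begin{equation}\label{eq-norm}
[h]_{t,\varrho}:=\sum_{n\ge0}\f{\varrho^n}{n!^\si}\sup_{\BR^d\times(0,t]}|\pa_t^nh|
\end{equation}
are submultiplicative. For $t\le1$, the operator $L^{-1}$ does not increase them on functions which are flat at time $0$. If $b$ is small, then $[b\eta]_{1,\varrho}\le1/2$ for all small $\varrho$, and the Neumann series gives $[v]_{t,\varrho}\le2[v^0]_{t,\varrho}$. Hence $v$ has order $1$, and $v-v^0=L^{-1}(b\eta v)$ has order $2$, on $\BR^d$.

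We claim that $r^0:=v^0-\eta g$ has every order on $E:=\{x;\,||x|-1|\ge1/2\}$. Put $J(x,\tau):=\pa_\tau\e^{\tau\Delta}g(x)$. Since $g$ is a.e.\ constant on $B(x,1/2)$ for $x\in E$, we have $|J|\le C\e^{-c/|\tau|}$ for $|\arg\tau|\le\pi/3$ and $|\tau|\le2$. Cauchy's estimate gives
\[
|\pa_\tau^nJ(x,\tau)|\le C^{n+1}n!^2\e^{-c/|\tau|}\quad(x\in E,\ |\arg\tau|\le\pi/4,\ |\tau|\le1).
\]
Integration by parts shows that
\[
\pa_t^nr^0(x,t)=\rIm\int_0^t(\pa_\tau^nJ)(x,t-s)\,\exp(-s^{-a}+\ri s^{-m})\,\rd s.
\]
Deform the path to the two segments joining $0$, $\f t2(1-\ri\tan\f\pi{4m})$ and $t$. On them we have $\rRe s^{-a}\ge0$, $|s|\le t$ and $c|t-s|/t\le-\arg s\le\pi/(4m)$. Hence $\rRe(\ri s^{-m})\le-c|t-s|\,t^{-m-1}$, and the integrand is bounded by
\[
C^{n+1}n!^2\exp\left(-\f c{|t-s|}-c|t-s|X^\si\right)\le C^{n+1}n!^2\exp(-cX^{\si/2}).
\]
Since $\si>2$, the claim follows.

Now $bg=b$, and $g=0$ in $B(x_0,2)$. In this ball we therefore have
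\[
r:=v-\psi=r^0+L^{-1}(b\eta r^0)+L^{-1}\big(b\eta(v-v^0)\big),
\]
which has order $3$, while $\psi$ has order $2$. Both $\psi$ and $r$ solve the homogeneous heat equation in $B(x_0,2)\times(-\infty,t_0]$. Interior estimates, applied to their time derivatives, give the bounds for the $x$-derivatives on $U$.
\end{proof}

Since $\psi$ is odd in $x_2$, we can write $\psi=x_2\phi$, where $\phi$ has order $2$ on $U$.

\begin{lem}\label{lem-inv}
The function $\phi$ is positive for $t>0$, and $1/\phi$ has order $-2$ on $U$.
\end{lem}

\begin{proof}
Subtracting the reflected heat kernel, we find
\[
\phi(x,t)=c\int_0^t\int_{y_2>0}\int_{-1}^1y_2\,b(y)\,e_Q(\tau)\,\eta(t-\tau)^2\,\rd s\,\rd y\,\rd\tau,\qquad e_Q(\tau):=\tau^{-d/2-1}\e^{-Q/(4\tau)}.
\]
Here $Q=|x-y|^2+2x_2y_2(1-s)$ lies in $[1,36]$ for $x\in U$ and $y\in\supp b$. The integrand is nonnegative.

Let $\tau_1:=t^{(a+1)/2}$, which is $o(t)$ as $t\downarrow0$. For $\tau\in[\tau_1,2\tau_1]$ we have $(t-\tau)^{-a}\le X+C/\tau_1$. This interval contains many periods of $\sin((t-\tau)^{-m})$. Restricting the integral to it gives
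\begin{equation}\label{eq-philow}
\phi(x,t)\ge c\exp(-2X-C/\tau_1),\qquad1/\tau_1=o(X).
\end{equation}

Time derivatives of $\phi$ may be placed on $e_Q$. Cauchy's estimate on discs of radii $\tau^2/2$ and $\tau/2$ gives, respectively,
\[
|e_Q^{(n)}(\tau)|\le C^{n+1}n!\,\tau^{-2n}e_Q(\tau),\qquad|e_Q^{(n)}(\tau)|\le C^{n+1}n!^2\e^{-c/\tau}.
\]
Use the first bound for $\tau\ge\tau_2:=X^{(1-\si)/2}$ and the second for $\tau<\tau_2$. Since $a(\si-1)>a+1$, we have $1/\tau_1=o(1/\tau_2)$, and \eqref{eq-philow} shows that $\e^{-2X-c/\tau_2}\le C\phi$. We obtain
\[
|\pa_t^n\phi|\le C^{n+1}\big(n!\,X^{(\si-1)n}+n!^2\big)\phi.
\]

Fix $n$, and set $Y:=C(n+X)^{\si-1}$ with $C$ large. Then $|\pa_t^j\phi|/(j!\,\phi)\le Y^j$ for $1\le j\le n$. Inverting the Taylor series, we get $|\pa_t^n(1/\phi)|\le n!\,(2Y)^n/\phi$. By \eqref{eq-elem} and \eqref{eq-philow}, this is the required bound for $1/\phi$. The bounds for its $x$-derivatives follow by induction from $\nabla(1/\phi)=-\phi^{-2}\nabla\phi$.
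\end{proof}

\begin{proof}[Completion of the proof of Theorem $\ref{thm-counter}$]
Take $\ze\in C_0^\infty(U)$ with $\ze(x_0)=1$. In $U$ we have
\[
v-\ze r=\phi h,\qquad h:=x_2+(1-\ze)\,\f r\phi,\qquad L(v-\ze r)=e:=2\nabla\ze\cdot\nabla r+r\Delta\ze.
\]
Here $h(x_0,t)=0$, the function $h-x_2$ has order $1$, and $e$ has order $3$.

If $h_1$ has positive order on $U$, then $1/(1+h_1)$ has order $0$ once $t_0$ is small. This follows from the Neumann series in the norm \eqref{eq-norm}, taken over $U$, and the quotient rule. In particular
\[
\ga:=\f e{2|\nabla h|^2}
\]
has order $3$, and it vanishes for $x\notin\supp\ze$. Define
\[
u:=v-\ze r+\ga h^2,
\]
so that $u=v$ outside $\supp\ze$. By the choice of $\ga$, in $U$ we have
\begin{align*}
Lu & =e+h^2L\ga+2\ga h\,Lh-4h\nabla\ga\cdot\nabla h-2\ga|\nabla h|^2=h\,(hL\ga+2\ga Lh-4\nabla\ga\cdot\nabla h),\\
u & =h\,\phi\,(1+\ga h/\phi).
\end{align*}
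The function $\ga h/\phi$ has order $1$. Therefore $Lu=q_0u$ in $U$, where
\[
q_0:=\f{hL\ga+2\ga Lh-4\nabla\ga\cdot\nabla h}{\phi\,(1+\ga h/\phi)}
\]
has order $3-2=1$ and vanishes for $x\notin\supp\ze$.

Set $q:=b\eta+q_0$. This potential is smooth, compactly supported in $x$, flat at $t=0$, and of Gevrey order $\si$ in $t$. Since $\supp b$ and $\supp g$ do not meet $U$, we have
\[
Lu=qu+\rho g\quad\mbox{in }\BR^d\times(-\infty,t_0].
\]
The difference $u-v$ is smooth, compactly supported in $x$ and zero for $t\le0$, so $u$ is the mild solution. Moreover $u(x_0,t)=0$ for $t\le t_0$, because $h(x_0,t)=0$, whereas $\rho\not\equiv0$ on $(0,t_0/2)$.

Finally, multiply $q$ by a cut-off function of $t$ of Gevrey order $\si$ which equals $1$ for $t\le t_0/2$ and vanishes for $t\ge3t_0/4$. Translating time so that $t_0/2$ becomes $T$ gives the asserted example.
\end{proof}

\begin{thebibliography}{99}
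\small
\bibitem{A82} S. Agmon, {\it Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.
\bibitem{BL26} M. BenSalah and Y. Liu, Inverse $t$-source problem and a strict positivity property for coupled subdiffusion systems, arXiv:2603.11700.
\bibitem{BRS03} G. Bourdaud, M. Reissig and W. Sickel, Hyperbolic equations, function spaces with exponential weights and Nemytskij operators, {\it Ann. Mat. Pura Appl.} {\bf182} (2003), 409--455.
\bibitem{CE86} J. R. Cannon and S. P. Esteva, An inverse problem for the heat equation, {\it Inverse Problems} {\bf2} (1986), 395--403.
\bibitem{CLR00} G. Comte, J.-M. Lion and J.-P. Rolin, Nature log-analytique du volume des sous-analytiques, {\it Illinois J. Math.} {\bf44} (2000), 884--888.
\bibitem{DL25} L. Davron and P. Lissy, Exact output tracking for the one-dimensional heat equation and applications to the interpolation problem in Gevrey classes of order 2, arXiv:2511.07326.
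\bibitem{FK16} K. Fujishiro and Y. Kian, Determination of time dependent factors of coefficients in fractional diffusion equations, {\it Math. Control Relat. Fields} {\bf6} (2016), 251--269.
\bibitem{H83} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators II}, Springer, 1983.
\bibitem{KS94} E. Kissin and V. S. Shulman, Differential properties of some dense subalgebras of $C^*$-algebras, {\it Proc. Edinburgh Math. Soc.} {\bf37} (1994), 399--422.
\bibitem{LLY19} Y. Liu, Z. Li and M. Yamamoto, Inverse problems of determining sources of the fractional partial differential equations, in {\it Handbook of Fractional Calculus with Applications}, Vol. 2, De Gruyter, 2019; arXiv:1904.05501.
\bibitem{LRY16} Y. Liu, W. Rundell and M. Yamamoto, Strong maximum principle for fractional diffusion equations and an application to an inverse source problem, {\it Fract. Calc. Appl. Anal.} {\bf19} (2016), 888--906.
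\bibitem{LZ17} Y. Liu and Z. Zhang, Reconstruction of the temporal component in the source term of a (time-fractional) diffusion equation, {\it J. Phys. A} {\bf50} (2017), 305203.
\bibitem{POV00} A. I. Prilepko, D. G. Orlovsky and I. A. Vasin, {\it Methods for Solving Inverse Problems in Mathematical Physics}, Marcel Dekker, 2000.
\bibitem{RRS15} M. Reich, M. Reissig and W. Sickel, Non-analytic superposition results on modulation spaces with subexponential weights, arXiv:1510.07521.
\bibitem{STY02} S. Saitoh, V. K. Tuan and M. Yamamoto, Reverse convolution inequalities and applications to inverse heat source problems, {\it J. Inequal. Pure Appl. Math.} {\bf3} (2002), Article 80.
\bibitem{SY11} K. Sakamoto and M. Yamamoto, Initial value/boundary value problems for fractional diffusion-wave equations and applications to some inverse problems, {\it J. Math. Anal. Appl.} {\bf382} (2011), 426--447.
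\bibitem{T26} E. C. Titchmarsh, The zeros of certain integral functions, {\it Proc. London Math. Soc.} {\bf25} (1926), 283--302.
\bibitem{N26} Reconstruction of a time-dependent source in nonlinear subdiffusion from an integral measurement: well-posedness and behaviour near $t=0$, preprint, arXiv:2612.18409.
\bibitem{S26} Sharp stability for the inverse $t$-source problem for a space-fractional diffusion equation by the single point observation, preprint, arXiv:2612.11194.
\end{thebibliography}

\end{document}
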